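# The height of the 3D Ising and Potts interface above a hard floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the low-temperature $q$-state Potts model, $q\ge2$, in an $n\times n\times n$ box with a blue floor and five red faces. We prove that the interface concentrates on the two heights $\lfloor m^{-1}\log n\rfloor-1$ and $\lfloor m^{-1}\log n\rfloor$, where $m^{-1}$ is the bulk correlation length. The constant in front of $\log n$ was previously unknown, even for the Ising model. Chen, Gheissari and Lubetzky proved the upper bound $\lfloor\xi^{-1}\log n\rfloor$, where $\xi$ is a point-to-plane connectivity rate, and conjectured that it is sharp. We show that $m>\xi$, so the conjecture fails for every $q\ge2$.

## 1. Introduction

Colours are elements of $\mathbb Z_q$, with blue $=0$ and red $=1$. Put $\varepsilon=e^{-\beta}$. A colouring $\sigma$ has weight $\varepsilon^{\#\{\text{disagreeing edges}\}}$. For $y\in\mathbb Z^3$ let $t(y)$ be its third coordinate, and let $L_s=\{t=s\}$.

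Let $Q=\{1,\dots,n\}^2$. Let $\nu_N$ be the Potts measure on $Q\times\{1,\dots,N\}$ in which the outside sites are blue if $t\le0$ and red otherwise. The case $N=n$ is the cube with a hard floor.

Let $B$ be the set of sites joined to the blue boundary by a blue path. Let $P_{\rm blue}$ be the component of $B^c$ containing the red boundary. The interface $I_{\rm blue}$ consists of the plaquettes dual to the edges leaving $P_{\rm blue}$. Exchanging the two colours defines $I_{\rm red}$. We count only plaquettes whose edge touches the box. A horizontal plaquette between $L_h$ and $L_{h+1}$ has height $h$.

### Previous results

Fröhlich and Pfister [FP] proved that the height diverges for $q=2$, without a rate. The best known result is due to Chen, Gheissari and Lubetzky [CGL]. In the red phase, let $\xi$ be the exponential decay rate in $h$ of the probability that the origin is joined to height $h$ outside the infinite red cluster. Put $h_n^*=\lfloor\xi^{-1}\log n\rfloor$. They show that, with high probability under $\nu_n$, all but a small fraction of the plaquettes have height in
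$$[(1-C/\beta)h_n^*,\ h_n^*],$$
and they conjecture that the upper bound is sharp.

Concentration on two heights is known for the solid-on-solid approximation [CLMST]. The Ising interface conditioned to stay above a plane, which is a different model, is studied in [GL].

### New results

Let $m$ be the inverse correlation length of the infinite-volume blue phase:
$$m=-\lim_{\ell\to\infty}\frac1\ell\log\chi(\ell),\qquad \chi(\ell)=\sum_{u\in L_0}\operatorname{Cov}\big(\mathbf 1_{\sigma_u=0},\mathbf 1_{\sigma_{(0,0,\ell)}=0}\big).$$

Throughout, $C$ and $O(\cdot)$ depend only on $q$, and $C$ may change from line to line. We take $\beta\ge\beta_0(q)$ and then $n\ge n_0(q,\beta)$.

**Theorem 1.** Let $H=\lfloor m^{-1}\log n\rfloor$ and $n\le N\le\infty$. With $\nu_N$-probability at least $1-e^{-n}$, all but $Cn^2/\beta$ plaquettes of $I_{\rm blue}$ and of $I_{\rm red}$ are horizontal and have height $H-1$ or $H$. If the fractional part of $m^{-1}\log n$ is at least $3/5$, the same holds with the single height $H$.

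**Theorem 2.** The limit $m$ exists, and $\chi(\ell)=(q-1+O(\varepsilon))\,\varepsilon^6e^{-m\ell}$ uniformly in $\ell\geq0$. Moreover,
$$e^{-m}=\varepsilon^4(1-\varepsilon)\big(1+(q-1)\varepsilon\big)\big(1+O(\varepsilon^4)\big),\qquad m-\xi\ge(q-1)\varepsilon^2-C\varepsilon^3 .$$

In particular,
$$h_n^*-H\ \ge\ \frac{(q-1)e^{-2\beta}}{17\beta^2}\log n-1 .$$
So the conjectured height is too large at leading order.

### Method

We use two ideas from Chen and Lubetzky's work on extrema of Potts interfaces [CL].

The first is to condition on the *top random cluster* $U$. This only deletes edges from the rest of the system, so monotonicity becomes available. In [CGL] this was combined with a lifting map to obtain their lower bound. We show that the floor reweights every $U$ by
$$\exp\Big(-\Theta\Big(\sum_{y\in U}e^{-mt(y)}\Big)+O(n)\Big).$$

The second is to cut a spike at its cut-points, and to observe that an *open* path through it costs an extra factor at every trivial increment. We use this to show that spikes of $U$ decay strictly faster than $e^{-mk}$ in their depth $k$. The height is therefore decided by $m$.

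Renewal equations for cluster expansions are classical; see [BF], and [Sc] for the Ising mass gap. That a wall potential should decay on the scale of the bulk correlation length is a standard prediction of wetting theory [Di].

## 2. The floor as a reweighting of the top cluster

Let $\Lambda=Q\times\mathbb Z$ and $\Lambda^+=\Lambda\cap\{t\ge1\}$. Let $F$ be the event that $Q\times\{0\}$ is blue. For $h\geq 0$, let $\mathbb P^h$ be the Potts measure on $\Lambda$ whose outside sites are blue for $t\le h$ and red for $t>h$. Put $\mathbb Q^h=\mathbb P^h(\cdot\mid F)$. On $\Lambda^+$, the measure $\mathbb Q^0$ is $\nu_\infty$.

Measures on $\Lambda$ are limits of finite truncations. For fixed $n$ they are one-dimensional chains with uniformly positive transfer matrices. Hence the limits exist and depend continuously on the edge weights in the product topology.

We use the Edwards–Sokal coupling [Gr]. Given $\sigma$, agreeing edges are open independently with probability $1-\varepsilon$, and all other edges are closed. An edge between two boundary sites is open exactly when its ends agree.

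The *top* and *bottom clusters* are the sets joined by open paths to the red and blue boundary, respectively. Their intersections with $\Lambda$ are $U$ and $V$. Let $P_{\rm top}$ be the component of the complement of the top cluster that contains the blue boundary. Its edge boundary is $I_{\rm top}$. Define $I_{\rm bot}$ symmetrically.

We identify edges with their dual plaquettes. Two edges are *adjacent* if they lie on a common unit square. The *full interface* $I$ is the component of closed edges that contains the closed boundary edges.

Each of $I_{\rm blue},I_{\rm red},I_{\rm top},I_{\rm bot}$ is the boundary of a connected set with connected complement, so it is connected [Ti]. Thus all four lie in $I$. Each has a horizontal plaquette in every column.

Let $\mu$ be the measure on $\Lambda$ with blue boundary. We also allow a separate disagreement weight $\varepsilon_e\in[\varepsilon,1]$ on each edge. Setting $\varepsilon_e=1$ deletes $e$.

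**Lemma 3.**

(a) $\mu(F)$ is non-increasing in each $\varepsilon_e$.

(b) The blue set in $\Lambda^+$ is stochastically smaller under $\mathbb Q^0$ than under $\mathbb Q^h$.

*Proof.* (a) $\mu(F)$ is the random-cluster expectation of $q^{-\kappa}$, where $\kappa$ counts the clusters that meet $Q\times\{0\}$ and are not joined to the boundary. This is an increasing function of the open edges. The random-cluster measure is stochastically decreasing in each $\varepsilon_e$ [Gr].

(b) On any finite graph, the law of the blue set satisfies the FKG lattice condition [Ch, Hä]. Contracting each boundary colour to a vertex and conditioning, this remains true with blue and red boundary conditions.

Adding an edge from $x$ to the blue boundary tilts this law by an increasing function. Adding an edge from $x$ to the red boundary tilts it by
$$\varepsilon+(1-\varepsilon)\Pr(\sigma_x\text{ is red}\mid\text{blue set}).$$
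This function is decreasing, by monotonicity in the graph of the $(q-1)$-state model on the non-blue sites. Now replace red boundary edges by blue ones, one at a time. ∎

For $A\subset\Lambda$ define
$$W(A)=\frac{\mu(F)\text{ after deleting all edges touching }A}{\mu(F)} .$$
Define $W_h(A)$ in the same way, also deleting the edges that leave $\Lambda$ at heights $>h$. By Lemma 3(a), $W_h\le W\le1$.

Given $U$, the spins on $\Lambda\setminus U$ form a Potts model in which the edges touching $U$ or the red boundary are deleted. Therefore
$$\mathbb P^h(F\mid U)=\mu(F)\,W_h(U)\,\mathbf 1\{U\subset\Lambda^+\}.\tag{1}$$

## 3. Polymers and the correlation length

### 3.1 The expansion

A *domain* is a set $D\subset\mathbb Z^3$ that contains $\{t\le0\}$ and is closed under $y\mapsto y-e_3$. Its edges carry weights $\varepsilon_e\in[\varepsilon,2\varepsilon]$. Adjacency of its edges refers to unit squares contained in $D$.

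A *polymer* is a nonzero, finitely supported function $\gamma:D\to\mathbb Z_q$ whose set $E(\gamma)$ of disagreeing edges is connected. Put $|\gamma|=|E(\gamma)|$ and $w(\gamma)=\prod_{e\in E(\gamma)}\varepsilon_e$. Two polymers are *compatible* if their edge sets are disjoint and non-adjacent.

Suppose $\Delta\subset D$ is finite and $D\setminus\Delta$ is connected. Then every colouring $\sigma$ supported in $\Delta$ is uniquely a sum of compatible polymers supported in $\Delta$. To see this, restrict the gradient of $\sigma$ to one component of its disagreeing edges. The restriction sums to zero around every unit square of $D$. Every loop in $D$ can be pushed down into $\{t\le0\}$ through such squares, so the restriction is itself a gradient. Its primitive is constant on $D\setminus\Delta$, and we normalise it to vanish there.

The cluster expansion ([KP]; [FV, Ch. 5]) now gives
$$\log Z_\Delta=\sum_{X\text{ supported in }\Delta}\Phi(X),\qquad \Phi(X)=\frac{u(X)}{X!}\prod_{\gamma\in X}w(\gamma).$$
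Here $X$ is a *Mayer cluster*, meaning a finite multiset of polymers with connected incompatibility graph. The number $X!$ is the product of the factorials of the multiplicities. The number $u(X)$ is the sum of $(-1)^{\#\text{edges}}$ over connected spanning subgraphs of the incompatibility graph.

With $|X|=\sum_{\gamma\in X}|\gamma|$, for every edge $e$ and every $k\geq1$,
$$\sum_{X\ni e,\ |X|\ge k}|\Phi(X)|\le(C\varepsilon)^k.\tag{2}$$
Polynomial factors in $|X|$ can be absorbed into $C$. All this remains valid for complex weights of the same modulus.

### 3.2 Cut layers

Call $D$ *standard up to $\ell$* if it contains $\{t\le\ell\}$ and all edges inside $\{t\le\ell\}$ have weight $\varepsilon$. The *bulk* is $\mathbb Z^3$ with all weights $\varepsilon$.

Say that $X$ *meets* $L_s$ if the support of one of its polymers does. Call $s$ a *cut layer* of $X$ if
$$\sum_{\gamma\in X}|\operatorname{supp}\gamma\cap L_s|=1 .$$
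The unique site involved, together with the value there, is the *mark* of that layer.

Let $D$ be standard up to $\ell$, and consider layers $s\le\ell$. Counting edges with multiplicity, we have three facts.

* **(C1)** A cut layer contains 4 edges of $X$. A layer that is met but is not a cut layer contains at least 6.
* **(C2)** $X$ has at least one vertical edge. In the bulk it has at least two, and at least four if it meets a non-cut layer.
* **(C3)** If $X$ meets $L_s$ and has an edge inside $\{t\ge\ell\}$, then it meets every layer from $s$ to $\ell$.

Fact (C3) holds because an edge with an endpoint below a given layer is never adjacent to an edge with an endpoint above it. We call these *lower* and *upper* edges.

Let $s\le\ell$ be a cut layer, and let $\gamma$ be the polymer meeting it. Every other polymer of $X$ is supported entirely below or entirely above $L_s$. Let $X^-$ consist of those below, together with $\gamma^-=\gamma\mathbf 1_{t\le s}$, regarded in the bulk. Let $X^+$ consist of those above, together with $\gamma^+=\gamma\mathbf 1_{t\ge s}$, regarded in $D$.

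**Lemma 4.** The map $X\mapsto(X^-,X^+)$ is a bijection onto the pairs of Mayer clusters that are supported in $\{t\le s\}$ and $\{t\ge s\}$ respectively, and have $s$ as a cut layer with the same mark. Moreover,
$$w(\gamma)=\varepsilon^{-6}w(\gamma^-)w(\gamma^+),\qquad \Phi(X)=\varepsilon^{-6}\Phi(X^-)\Phi(X^+).$$

*Proof.* The set $E(\gamma)$ consists of lower edges, upper edges, and the connected ring of four horizontal edges at the marked site. Hence it is connected if and only if both $E(\gamma^-)$ and $E(\gamma^+)$ are. The product $w(\gamma^-)w(\gamma^+)$ counts the ring twice and adds two vertical edges, which gives the factor $\varepsilon^6$.

A polymer below $L_s$ is compatible with every polymer above it. It is compatible with $\gamma$ exactly when it is compatible with $\gamma^-$. The corresponding statement holds above $L_s$. So the incompatibility graph of $X$ is obtained by gluing those of $X^-$ and $X^+$ at one vertex, of multiplicity one. Both $u(X)$ and $X!$ therefore factorise. ∎

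### 3.3 Renewal

Write $X(u)=\sum_{\gamma\in X}\gamma(u)$. Let $f$ be either of the functions
$$f_1(X)=\mathbf 1\{X\text{ meets }L_0\},\qquad f_2(X)=\#\{u\in L_0:X(u)\ne0\}.$$
Define three sums over bulk Mayer clusters.

* $b_s$ is the sum of $\varepsilon^{-6}f(X)\Phi(X)$ over $X$ supported in $\{t\le s\}$ for which $s$ is a cut layer with a prescribed mark.
* $r_s$ is the part of $b_s$ coming from $X$ with no cut layer in $[0,s-1]$.
* $k_j$, for $j\ge1$, is the sum of $\varepsilon^{-6}\Phi(X)$ over $X$ supported in $\{0\le t\le j\}$ whose cut layers are exactly $0$ and $j$, with a prescribed mark at $j$.

These sums do not depend on the mark. Indeed, after writing them as sums over ordered tuples, we may permute the nonzero values of each polymer separately. For $f_2$, average over independent permutations of the polymers that miss $L_s$. Then use that a sum of independent uniform nonzero elements of $\mathbb Z_q$ gives equal probability to all nonzero values.

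Cutting at the highest cut layer in $[0,s-1]$ gives
$$b_s=r_s+\sum_{j=1}^sk_jb_{s-j}.\tag{3}$$

**Lemma 5.** There is a number $\lambda=\varepsilon^4(1-\varepsilon)(1+(q-1)\varepsilon)(1+O(\varepsilon^4))$, the same for both choices of $f$, such that $b_s=\lambda^s(1+O(\varepsilon^4))$ uniformly in $s\ge0$.

*Proof.* In $\mathbb Z^3$, every $X$ other than a single one-site polymer has $|X|\ge10$. Hence $r_0=1+O(\varepsilon^4)$.

By (C1)–(C3), clusters in $r_s$ with $s\ge1$ have $|X|\ge6s+8$. Clusters in $k_j$ with $j\ge2$ have $|X|\ge6j+6$. So (2) gives
$$|r_s|\le\varepsilon^2(C\varepsilon^6)^s\quad(s\ge1),\qquad |k_j|\le(C\varepsilon^6)^j\quad(j\ge2).$$

A cluster in $k_1$ is either one polymer on two sites or two incompatible one-site polymers. If the two sites are not neighbours, these possibilities occur together, have weights $\varepsilon^{12}$ and $-\varepsilon^{12}$, and cancel. If they are neighbours, single polymers contribute $\varepsilon^{10}+(q-2)\varepsilon^{11}$ and pairs contribute $-(q-1)\varepsilon^{12}$. Thus
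$$k_1=\varepsilon^4\big(1+(q-2)\varepsilon-(q-1)\varepsilon^2\big)=\varepsilon^4(1-\varepsilon)\big(1+(q-1)\varepsilon\big).$$

For $x\in[\varepsilon^4/2,2\varepsilon^4]$ we have $\sum_jk_jx^{-j}=k_1/x+O(\varepsilon^4)$. By continuity, there is $\lambda=k_1(1+O(\varepsilon^4))$ at which this sum equals 1.

Put $p_i=\sum_{j>i}k_j\lambda^{-j}$, so that $\sum_{i\ge1}|p_i|=O(\varepsilon^4)$. As formal power series, (3) reads
$$(1-z)\sum_{s\ge0}b_s\lambda^{-s}z^s=\frac{\sum_{s\ge0}r_s\lambda^{-s}z^s}{1+\sum_{i\ge1}p_iz^i}.$$
The right side is $1+O(\varepsilon^4)$ in the $\ell^1$ norm of its coefficients. The partial sums of these coefficients are the numbers $b_s\lambda^{-s}$. ∎

Call $X$ *near* $y$ if it has an edge on a unit square of $\mathbb Z^3$ through $y$. Let $n_e(X)$ be the number of polymers of $X$ that contain $e$.

**Lemma 6.** Let $D$ be standard up to $\ell\ge0$.

(i) For $y\in L_{\ell+1}$,
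$$\Big|\sum_{X\text{ near }y}f_1(X)\Phi(X)\Big|\le C\varepsilon^5\lambda^\ell.$$

(ii) If $D=\mathbb Z^3$ and $e$ joins $L_\ell$ to $L_{\ell+1}$, then
$$\sum_Xf_1(X)n_e(X)\Phi(X)=\big((q-1)\varepsilon^5\varepsilon_e+O(\varepsilon^7)\big)\lambda^\ell.$$

(iii) In the bulk, for $y\in L_\ell$,
$$\sum_{X:\,X(y)\ne0}f_2(X)\Phi(X)=\big((q-1)\varepsilon^6+O(\varepsilon^7)\big)\lambda^\ell.$$

*Proof.* Each sum has the form $\sum fg\Phi$, where $g(X)=g(X^+)$ for any cut at a layer $s\le\ell$. If $g(X)\ne0$, then $X$ has an edge inside $\{t\ge\ell\}$ within distance $|X|$ of a fixed site. So (2) and (C3) apply.

Cut at the highest cut layer in $[0,\ell]$. Lemma 4 gives
$$\sum fg\Phi=R+\sum_{s=0}^\ell b_sT_s .$$
Here $R$ collects the clusters with no cut layer in $[0,\ell]$. The term $T_s$ is the sum of $g\Phi$ over clusters supported in $\{t\ge s\}$ whose only cut layer in $[s,\ell]$ is $s$.

By (C1)–(C3),
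$$|R|\le(C\varepsilon)^{6\ell+7},\qquad |T_s|\le(C\varepsilon)^{6(\ell-s)+5}.$$
By Lemma 5, the whole sum is therefore $b_\ell T_\ell+O(\varepsilon^7\lambda^\ell)$. This proves (i).

In (ii) and (iii), $T_\ell$ is the contribution of the $q-1$ one-site polymers at the relevant site of $L_\ell$, plus $O(\varepsilon^{10})$. ∎

### 3.4 Proof of Theorem 2

Let $\zeta=e^{2\pi i/q}$ and $y=(0,0,\ell)$. In the blue phase, $M=\langle\zeta^{a\sigma_y}\rangle=1+O(\varepsilon^6)$ does not depend on $a\ne0$. Apply the expansion to the weights $w(\gamma)\zeta^{a\gamma(u)+b\gamma(y)}$. For $a,b\ne0$ this gives
$$\langle\zeta^{a\sigma_u+b\sigma_y}\rangle=M^2e^{\Psi_{ab}(u)},\qquad \Psi_{ab}(u)=\sum_X\Phi(X)(\zeta^{aX(u)}-1)(\zeta^{bX(y)}-1).$$
By (2) and (C1)–(C3), $\sum_{u\in L_0}|\Psi_{ab}(u)|\le(C\varepsilon)^{4\ell+6}$. Use $\mathbf 1_{x=0}=q^{-1}\sum_a\zeta^{ax}$ and expand the exponential to first order:
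$$\chi(\ell)=M^2\sum_{X:\,X(y)\ne0}f_2(X)\Phi(X)+O\big((C\varepsilon)^{8\ell+12}\big).$$
Lemma 6(iii) gives the formula for $\chi$, with $e^{-m}=\lambda$.

To bound $\xi$, work in the red phase and fix a vertical segment of $k$ sites. By the FKG inequality for the red set, the segment and its neighbours are all red with probability at least $(1-C\varepsilon^6)^{5k+2}$. Recolouring the segment in all possible non-red ways multiplies the weight, in total, by
$$(q-1)\,\varepsilon^{4k+2}\,(1+(q-2)\varepsilon)^{k-1}.$$
Hence $e^{-\xi}\ge\varepsilon^4(1+(q-2)\varepsilon)(1-C\varepsilon^6)$. Comparing with Lemma 5 gives $m-\xi\ge(q-1)\varepsilon^2-C\varepsilon^3$. ∎

## 4. The interaction with the floor

For $A\subset\Lambda^+$ put $\Sigma(A)=\sum_{y\in A}\lambda^{t(y)}$.

**Proposition 7.** For every $A\subset\Lambda^+$,
$$\tfrac14\varepsilon^2\,\Sigma(A)-n\ \le\ -\log W(A)\ \le\ C\varepsilon\,\Sigma(A)+n .$$
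The same bounds hold for $W_h(A)$, with $2n$ in place of $n$ on the right.

*Proof.* In each domain used below, the cluster expansion gives
$$-\log\mu(F)=\sum_{X\text{ supported in }\Lambda}f_1(X)\Phi(X).\tag{4}$$

*Side effects.* Let $y\in\Lambda^+$ be at distance $r$ from $\Lambda^c$, and let the domain be standard up to $t(y)-1$. Suppose $X$ is near $y$, meets $L_0$, and is not supported in $\Lambda$. Then $|X|\ge4t(y)$ by (C1) and (C3). Also $|X|\ge r$, since $X$ has a vertical edge outside $\Lambda$.

So in Lemma 6(i), and in Lemma 6(ii) with $e=\{y-e_3,y\}$, restricting to clusters supported in $\Lambda$ causes an error of at most $\eta(y)=(C\varepsilon)^{\max(4t(y),r)}$. Each layer has at most $4n$ sites with a given $r$. Hence $\sum_{y\in\Lambda^+}\eta(y)\le n/2$.

*Lower bound.* By Lemma 3(a), we may assume that $A$ is finite. By the same lemma, it suffices to raise the weight of each edge $\{y-e_3,y\}$, $y\in A$, from $\varepsilon$ to $2\varepsilon$.

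Do this one edge at a time, in decreasing order of height. When $e=\{y-e_3,y\}$ is treated, the domain is standard up to $t(y)-1$. The derivative of (4) in $\log\varepsilon_e$ is the sum in Lemma 6(ii), up to the error $\eta(y)$. Integrating, (4) increases by at least
$$\tfrac12\varepsilon^6\lambda^{t(y)-1}-\eta(y)\ \ge\ \tfrac14\varepsilon^2\lambda^{t(y)}-\eta(y).$$
Sum over $y\in A$.

*Upper bound.* Let $\bar A$ consist of the sites of $A$ and all sites directly above them. Then $\Sigma(\bar A)\le2\Sigma(A)$. Let $A_K=\Lambda\cap\{t>K\}$. We have $W(A)\ge W(\bar A\cup A_K)$, and $W(A_K)\to1$ as $K\to\infty$.

Start from the domain $\mathbb Z^3\setminus A_K$, and remove the sites of $\bar A\setminus A_K$ one at a time, in decreasing order of height. When $y$ is removed from $D$, both $D$ and $D'=D\setminus\{y\}$ are domains standard up to $t(y)-1$.

The clusters not near $y$ are the same in $D$ and $D'$, and have the same weights. Indeed, a polymer of $D'$ that is not near $y$ takes a single value on the neighbours of $y$ in $D'$. This is because those neighbours are joined through $y-e_3$ by edges near $y$. So the polymer extends uniquely to $y$ with no new disagreement.

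By Lemma 6(i), applied in both $D$ and $D'$, the removal changes (4) by at most $C\varepsilon\lambda^{t(y)}+2\eta(y)$. Sum over $y$ and let $K\to\infty$.

Finally, let $S$ be the set of sites of $\Lambda^+$ adjacent to $\Lambda^c$. Then $W(A\cup S)\le W_h(A)\le W(A)$ and $\Sigma(S)\le8n\lambda$. This gives the bounds for $W_h$. ∎

## 5. Spikes of the top cluster

In this section we work under $\mathbb P^0$, where there is no floor. The *depth* of a site $y$ is $1-t(y)$.

### 5.1 Walls

We use the decomposition of $I$ into walls and groups of walls due to Gielis and Grimmett [GG, Lemmas 10 and 13–15]; see also [CL, §2.1]. Call a column *bad* if it lies in the projection of a wall, and *good* otherwise. A wall *nests* a column if every nearest-neighbour path in $\mathbb Z^2$ from that column to infinity meets the wall's projection. We need the following facts.

* **(W1)** A good column contains exactly one horizontal plaquette of $I$, and has no vertical plaquette of $I$ on its sides. The projections of the walls are the $*$-connected components of bad columns. Every vertical plaquette of $I$ belongs to a wall.
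* **(W2)** The walls are partitioned into groups $G$, each with an excess $\operatorname{ex}(G)\ge1$. A group has at most $\operatorname{ex}(G)$ vertical plaquettes, and its projection has at most $13\operatorname{ex}(G)$ columns.
* **(W3)** Regard walls up to vertical translation. At most $C^s$ possible groups of excess $s$ have a wall nesting a given column. (This combines the count of groups with a given origin and the fact that such a group has diameter $O(s)$.)
* **(W4)** Given distinct groups $G_1,\dots,G_r$ all occur with probability at most $\prod_i(C\varepsilon)^{\operatorname{ex}(G_i)}$. (This is the one-group estimate, iterated.)

Let $M_x$ be the total excess of the groups that have a wall nesting the column $x$. Let $Y$ be the number of columns of $Q$ nested by some wall.

**Lemma 8.** For $s\ge1$ and $\delta>0$,
$$\mathbb P^0(M_x\ge s)\le(C\varepsilon)^s,\qquad \mathbb P^0(Y\ge\delta n^2)\le e^{\,n-\beta\delta n/26}.$$

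*Proof.* For $\varphi\ge0$, expanding the product $\prod_G(1+(e^{\varphi(G)}-1))$ and using (W4) gives
$$\mathbb E^0\exp\Big(\sum_{G\text{ occurs}}\varphi(G)\Big)\le\exp\Big(\sum_G(e^{\varphi(G)}-1)(C\varepsilon)^{\operatorname{ex}(G)}\Big).$$

For the first bound, take $\varphi(G)=(\beta-C')\operatorname{ex}(G)$ for groups nesting $x$, and $\varphi=0$ otherwise. By (W3), the sum on the right is at most 1 for a large constant $C'$.

For the second bound, let $a(G)$ be the number of columns of $Q$ nested by $G$. Then
$$a(G)\le\min\{n^2,(13\operatorname{ex}(G))^2\}\le13n\operatorname{ex}(G).$$
Take $\varphi(G)=\beta a(G)/(26n)$, which is at most $\beta\operatorname{ex}(G)/2$. Since $e^\varphi-1\le\varphi e^\varphi$, the sum on the right is at most $C\beta n\sum_{s\ge1}s^2(C\sqrt\varepsilon)^s\le n$.

In both cases, conclude by Markov's inequality. ∎

**Lemma 9.** Let $P$ be a connected set that differs from $\{t\ge1\}$ in finitely many sites and whose edge boundary lies in $I$. Let $z\in P$ have depth $d\ge1$ and column $x$. For $1\le i\le d$, let $K_i$ be the set of depth-$i$ sites in the component of $z$ in $P\cap\{\text{depth}\ge i\}$.

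Then $M_x\ge4d$. If every $K_i$ has at least two sites, then $M_x\ge6d$.

*Proof.* Each $K_i$ is finite and nonempty. Consider the horizontal edges $uu'$ such that $u\in K_i$ and the straight ray from $u'$ away from $u$ avoids $K_i$. There are at least 4 of them, and at least 6 if $|K_i|\ge2$. Each is dual to a vertical plaquette of $I$. By (W2), it suffices to show that the wall containing such a plaquette nests $x$.

The projection of this wall contains the columns of $u$ and $u'$. Let $\Gamma$ be the set of columns that are $*$-adjacent to the projection and not nested by the wall. These columns are good by (W1), and $\Gamma$ is connected [Ti]. Every path from a nested column to a non-nested one meets $\Gamma$.

Suppose $x$ is not nested. Then a path from $u$ to $z$ in $P\cap\{\text{depth}\ge i\}$ visits a column of $\Gamma$. In a good column $P$ is an upward ray, so the depth-$i$ site of that column lies in $K_i$. No plaquette of $I$ separates neighbouring good columns, so every depth-$i$ site over $\Gamma$ lies in $K_i$. But the ray from $u'$ crosses $\Gamma$ and avoids $K_i$. This is a contradiction. ∎

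We record two consequences for $P_{\rm top}$. By planar duality, a column nested by no wall is joined to infinity through good columns. Hence
$$P_{\rm top}\text{ has a site with }t>0\text{ in at most }Y\text{ columns.}\tag{5}$$
Also, Lemma 8 and the reflected form of Lemma 9 give, for $k\geq1$,
$$\mathbb P^0\big(P_{\rm top}\cap\{t\ge k\}\ne\emptyset\big)\le n^2(C\varepsilon)^{4k}.\tag{6}$$

### 5.2 The decay rate of spikes

Put $\theta=\varepsilon^4(1-\varepsilon/2)$. Since $(1-\varepsilon)(1+(q-1)\varepsilon)\ge1-\varepsilon^2$, Lemma 5 gives
$$\theta/\lambda\le1-\varepsilon/3.\tag{7}$$

**Proposition 10.** For every $k\ge1$, $\ \mathbb E^0|U\cap L_{1-k}|\le Cn^2\theta^k$.

*Proof.* For a non-blue site $z$, let $A_i(z)$ be its component among the non-blue sites of depth at least $i$. Call a site $z$ of depth $d\ge1$ *thick* if both of the following hold:

* a non-blue path joins $z$ to the red boundary;
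* for each $1\le i\le d$, the set $A_i(z)$ has at least two sites of depth $i$.

Lemmas 8 and 9, with $P=P_{\rm blue}$, give
$$\mathbb P^0(z\text{ is thick})\le(C\varepsilon^6)^d.\tag{8}$$

*Cutting off the spike.* Suppose $y\in U$ has depth $k$ and is not thick. Fix a self-avoiding open path from $y$ to the red boundary. This path is red.

Let $j\in[1,k]$ be minimal such that $A=A_j(y)$ has exactly one site $v$ of depth $j$. Put $z=v+e_3$. Every edge leaving $A$, other than $vz$, ends at a blue site. So the path leaves $A$ through $vz$ and never returns. In particular, $v$ and $z$ are red.

Decompose $\sigma\mathbf 1_A$ into bulk polymers, and let $\gamma$ be the one containing the edge $vz$. It vanishes on the infinite component of $A^c$. Hence it is supported in $\Lambda$ at depths at least $j$, and its only site of depth $j$ is $v$, where it is red. It is constant along the red path from $v$ to $y$.

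Let $\sigma'=\sigma-\gamma$. On $E(\gamma)\setminus\{vz\}$, the gradients of $\sigma$ and $\gamma$ coincide. So these edges disagree in $\sigma$ and agree in $\sigma'$. The edge $vz$ does the opposite, and all other edges are unaffected. Thus $\sigma$ has $\varepsilon^{|\gamma|-2}$ times the weight of $\sigma'$.

If $j\ge2$, then $z$ is thick in $\sigma'$. This is witnessed by the rest of the path and by the connected sets $A_i(y)\setminus A$ for $i<j$. All of these lie in the infinite component of $A^c$, where $\sigma'=\sigma$.

*The cost of the open path.* Suppose that $\gamma$ has cut layers at two successive depths in $[j,k]$. The path must use the edge between their marked sites. So those sites are neighbours, and that edge is open. Let $o(\gamma)$ be the number of such pairs of layers. Given $\sigma$, these edges are all open with probability at most $(1-\varepsilon)^{o(\gamma)}$.

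For fixed $\gamma$, the map $\sigma\mapsto\sigma'$ is injective. By (8), a given $\gamma$ therefore arises with probability at most
$$(C\varepsilon^6)^{j-1}\,\varepsilon^{|\gamma|-2}\,(1-\varepsilon)^{o(\gamma)}.\tag{9}$$
It accounts for at most $|\operatorname{supp}\gamma\cap L_{1-k}|$ sites $y$.

*Summing over $\gamma$.* Fix $v$, and split $\gamma$ at all its cut layers with depth in $[j,k]$. Their marks are all red. By Lemma 4, the quantity $\varepsilon^{|\gamma|-6}$ is multiplicative over the pieces. By (C1)–(C3), the pieces starting from a given mark have the following total weights.

* A piece between cut layers at distance 1 has weight $\kappa_1=\varepsilon^4(1-\varepsilon)$, including the factor for its open edge.
* Pieces between cut layers at distance $l\ge2$ have size at least $6l+6$. Their total weight is $\kappa_l\le(C\varepsilon^6)^l$.
* A final piece starting at depth $k-l$, with $l\ge0$, has size at least $6l+6$. These pieces have total weight at most $C(C\varepsilon^6)^l$, including the factor $|\operatorname{supp}\gamma\cap L_{1-k}|$.

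Now
$$\sum_{l\ge1}\kappa_l\theta^{-l}\le\frac{1-\varepsilon}{1-\varepsilon/2}+C\varepsilon^4\le1 .$$
By induction on $l$, sequences of non-final pieces of total length $l$ have total weight at most $\theta^l$. Including the final piece, the sum over $\gamma$ is at most $C\theta^{k-j}$.

Combining this with (8) and (9),
$$\mathbb E^0|U\cap L_{1-k}|\le n^2(C\varepsilon^6)^k+n^2\sum_{j=1}^k(C\varepsilon^6)^{j-1}\,\varepsilon^4\,C\theta^{k-j}\le Cn^2\theta^k .\qquad∎$$

## 6. Proof of Theorem 1

Write $m^{-1}\log n=H+\rho$ with $0\le\rho<1$. Then $\lambda^{H+\rho}=1/n$, and in particular $\lambda^{H+1}\le1/n$.

### Step 1. A floor at distance $H$ costs only $e^{O(n)}$

We claim that there is $C_1=C_1(q)$ with
$$\mathbb P^H(F)\ge e^{-C_1n}\mu(F).\tag{10}$$

Split $U$ into $U^+=U\cap\Lambda^+$ and $U^-=U\setminus\Lambda^+$. Proposition 10, translated by $H$, and (7) give
$$\mathbb E^H\Sigma(U^+)\le n^2\lambda^{H+1}\Big(2+C\sum_{k\ge1}(\theta/\lambda)^k\Big)\le\frac{Cn}{\varepsilon},$$
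$$\mathbb E^H|U^-|\le Cn^2\theta^{H+1}\le Cn(1-\varepsilon/3)^{H+1}.$$
The last quantity is at most $Cn^{1-c}$ for some $c=c(q,\beta)>0$. Put $K=n/\log^2n$. With probability at least $1/2$, both $\Sigma(U^+)\le Cn/\varepsilon$ and $|U^-|\le K$.

Deleting one edge multiplies the probability of any spin event by at least $\varepsilon$. For such $U$, Proposition 7 therefore gives
$$W_H(U)\ge\varepsilon^{6K}W_H(U^+)\ge e^{-Cn}.$$
Given $U$, the sites of $(Q\times\{0\})\setminus U$ are all blue with probability at least $\mu(F)W_H(U)$. Let $F'$ be the event that $Q\times\{0\}$ has at most $K$ non-blue sites. We have shown that $\mathbb P^H(F')\ge\frac12e^{-Cn}\mu(F)$.

Recolouring those sites blue gives
$$\mathbb P^H(F')\le(K+1)(qn^2\varepsilon^{-6})^K\,\mathbb P^H(F)=e^{o(n)}\,\mathbb P^H(F).$$
This proves (10).

### Step 2. The interface is not too high

By (1), (10) and $W_H\le1$, every event $\mathcal E$ determined by $U$ satisfies
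$$\mathbb Q^H(\mathcal E)\le e^{C_1n}\,\mathbb P^H(\mathcal E).$$
The set $P_{\rm top}$ is determined by $U$, and it contains the blue cluster of the floor. That cluster is increasing in the blue set. So Lemma 3(b) transfers upper bounds on it from $\mathbb Q^H$ to $\nu_\infty$.

Take $\delta=26(C_1+5)/\beta$. By (5) and Lemma 8,
$$\nu_\infty\big(B\text{ has a site with }t>H\text{ in at least }\delta n^2\text{ columns}\big)\le e^{-4n}.\tag{11}$$
In the same way, (6) gives
$$\nu_\infty\big(B\not\subset\{t\le n/2\}\big)\le e^{C_1n}(C\varepsilon)^n\le\tfrac12 .\tag{12}$$

### Step 3. The interface is not too low

The measures $\mathbb P^0$ and $\mathbb P^1$ coincide after conditioning on the $4n$ side edges at height 1 being closed. Each of these edges is closed with conditional probability at least $\varepsilon$, given everything else. Under $\mathbb P^1$, the set $U$ does not depend on them. Hence, for every event $\mathcal E$,
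$$\mathbb P^0(U\in\mathcal E)\ge\varepsilon^{8n}\,\mathbb P^1(U\in\mathcal E)=\varepsilon^{8n}\,\mathbb P^0(U+e_3\in\mathcal E).$$

For $U\subset\Lambda^+$ we have $\Sigma(U+e_3)=\lambda\Sigma(U)$. Since $C\varepsilon\lambda\le\varepsilon^2/8$, the two bounds of Proposition 7 give
$$W_0(U+e_3)\ge W_0(U)\exp\big(\tfrac18\varepsilon^2\Sigma(U)-3n\big).$$
Combining the last two displays,
$$\mathbb E^0\big[W_0(U)\mathbf 1_{U\subset\Lambda^+}\big]\ge e^{-(8\beta+3)n}\,\mathbb E^0\big[W_0(U)\mathbf 1_{U\subset\Lambda^+}\,e^{\varepsilon^2\Sigma(U)/8}\big].$$
By (1), this says that the $\nu_\infty$-expectation of $e^{\varepsilon^2\Sigma(U)/8}$ is at most $e^{(8\beta+3)n}$. Therefore
$$\nu_\infty\big(\Sigma(U)>72\beta\varepsilon^{-2}n\big)\le e^{-4n}.\tag{13}$$

### Step 4. Conclusion for $N=\infty$

We first bound $|I|$ for every $N$. The edge marginal of $\nu_N$ is a random-cluster measure conditioned on the two boundary colours not being joined. Before conditioning, each edge is closed with conditional probability in $[\varepsilon,q\varepsilon]$. Closing the $n^2$ floor edges shows that the conditioning event has probability at least $\varepsilon^{n^2}$.

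There are at most $C^{s+n}$ full interfaces with $s$ plaquettes. Hence $\nu_N(|I|\ge s)\le C^n(C\varepsilon)^s\varepsilon^{-n^2}$, and so
$$\nu_N\big(|I|>(1+C/\beta)n^2\big)\le e^{-n^2}.\tag{14}$$

Call a column $x\in Q$ *regular* if it contains exactly one horizontal plaquette of $I$, and let $h(x)$ be the height of that plaquette. At most $|I|-n^2$ columns are not regular. In a regular column the plaquette belongs to all four interfaces. Under $\nu_\infty$, it follows that $(x,h(x))\in B$ and $(x,h(x)+1)\in U$.

Suppose that none of the events in (11), (13) and (14) occurs. Then at most $\delta n^2$ regular columns have $h(x)>H$.

Each regular column with $h(x)\le H-j$ contributes at least $\lambda^{H-j+1}$ to $\Sigma(U)$. So the number of such columns is at most
$$72\,\beta\,\varepsilon^{-2}\lambda^{\,j-1+\rho}\,n^2 .$$
This is at most $n^2/\beta$ when $j=2$. It is also at most $n^2/\beta$ when $j=1$ and $\rho\ge3/5$.

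Thus all but $Cn^2/\beta$ columns are regular and have one of the asserted heights. Together with (14), this proves the theorem for $N=\infty$, with failure probability at most $3e^{-4n}$.

### Step 5. Finite boxes

The measure $\nu_N$ is $\nu_\infty$ conditioned on $Q\times\{N+1\}$ being red. Let $V^*$ be the image of $V$ under the reflection $t\mapsto N+1-t$. The argument for (1), with the colours exchanged, gives
$$\nu_\infty\big(Q\times\{N+1\}\text{ is red}\mid V\big)=\mu(F)\,W(V^*)\,\mathbf 1\{V^*\subset\Lambda^+\}.$$

Since $V\subset B$, (12) shows that with probability at least $1/2$ we have $V^*\subset\Lambda^+$ and $\Sigma(V^*)\le1$. In that case $W(V^*)\ge e^{-n-1}$ by Proposition 7. As $W\le1$ always, every event $\mathcal E$ determined by $V$ satisfies
$$\nu_N(\mathcal E)\le e^{2n}\,\nu_\infty(\mathcal E).$$

The interface $I_{\rm bot}$ is determined by $V$. By Step 4, with $\nu_N$-probability at least $1-3e^{-2n}$, it has a horizontal plaquette of an asserted height in all but $Cn^2/\beta$ columns.

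In regular columns these plaquettes also belong to $I_{\rm blue}$ and $I_{\rm red}$. Outside the event in (14), they account for all but $Cn^2/\beta$ plaquettes of $I$. The total failure probability is at most $3e^{-2n}+e^{-n^2}\le e^{-n}$. ∎
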